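# Hill estimation in directed preferential attachment: a strong law for all thresholds and a joint central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Resnick proved that the joint tail empirical measure and the Hill estimators of in- and out-degree converge in probability in a directed preferential attachment model. They exclude edges between existing vertices and require the number $k$ of order statistics to be at least of order $\sqrt{n\log n}$. We treat the full model of Bollobás, Borgs, Chayes and Riordan and prove almost sure convergence, simultaneously for all $k\to\infty$ with $k/n\to0$. We also prove a joint central limit theorem for the two Hill estimators, with an explicit covariance and a sharp range of $k$. Finally, we give a tail estimator that is asymptotically normal, without bias, for every intermediate sequence. The strong law and the last result are new for the undirected model as well.

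## 1. The model and previous results

**Directed model** [5]. Fix $\alpha,\beta,\gamma\ge0$ with sum one, and $\delta_1,\delta_2\ge0$. Coordinate $1$ is in-degree and coordinate $2$ is out-degree. A *draw* in coordinate $i$ selects an existing vertex with probability proportional to its $i$-degree plus $\delta_i$. Start from a finite directed graph with at least one edge. Each step adds one edge:

- with probability $\alpha$, from a new vertex to a vertex drawn in coordinate 1;
- with probability $\beta$, from a vertex drawn in coordinate 2 to a vertex drawn independently in coordinate 1;
- with probability $\gamma$, from a vertex drawn in coordinate 2 to a new vertex.

Put
$$c_1=\frac{\alpha+\beta}{1+(\alpha+\gamma)\delta_1},\qquad c_2=\frac{\beta+\gamma}{1+(\alpha+\gamma)\delta_2},\qquad \kappa_i=1/c_i .$$
We assume only that $0<c_1,c_2<1$. This is automatic when $\alpha,\beta,\gamma<1$ and $\delta_1,\delta_2>0$.

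**Undirected model.** Start from two vertices joined by $m$ edges. Each new vertex sends $m$ edges, one at a time, to older vertices drawn with probability proportional to current degree plus $\delta$, where $\delta>-m$. There is one coordinate, with $c=m/(2m+\delta)$.

Let $D^i_v(n)$ be the $i$-degree of vertex $v$ after $n$ steps, and let $D^i_{(1)}\ge D^i_{(2)}\ge\cdots$ be the ordered degrees. The Hill estimator is
$$H^i_{k,n}=\frac1k\sum_{j=1}^k\log\frac{D^i_{(j)}}{X^i},\qquad X^i=X^i_{k,n}=D^i_{(k+1)} .$$
A sequence $k=k_n$ is *intermediate* if $k\to\infty$ and $k/n\to0$.

**Previous results.** For the directed model, the best result I know is that of Wang and Resnick [16], which extends their undirected result [15]. They assume $\beta=0$, $\delta_1,\delta_2>0$, and a deterministic intermediate sequence with $\liminf k/\sqrt{n\log n}>0$. They prove convergence in probability of the joint tail empirical measure and of both Hill estimators.

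Two recent papers of Wang go further for the undirected model.

- In [13], $\sqrt k(H_{k,n}-c)$ is shown to be asymptotically normal when $k\to\infty$ and $k=o(n^{2c/(1+2c)})$. The variance is explicit and smaller than the i.i.d. value $c^2$.
- In [14], the critical scale $k\asymp n^{2c/(1+2c)}$ is analysed. That paper obtains a functional limit theorem, identifies the bias caused by integer degrees, and corrects it at this scale using the known value of $m$. It also finds the limit law of the minimum-distance threshold rule of [7, 9], and hence its consistency in probability.

In [13, 14, 16] the normalizing constants in the attachment probabilities are deterministic. When $\beta>0$ they are in general random, and their fluctuations enter the limit.

## 2. Results

Both models have the following description. Step $t$ has an i.i.d. type $J_t$. In coordinate $i$ it makes $r^i_t$ draws, and then adds vertex $t$ with degree $e^i_t$ and weight $a^i_t$. A $\beta$-step adds a dummy vertex of weight zero.

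| type | $(r^1,e^1,a^1)$ | $(r^2,e^2,a^2)$ |
|---|---|---|
| $\alpha$-step | $(1,0,\delta_1)$ | $(0,1,1+\delta_2)$ |
| $\beta$-step | $(1,0,0)$ | $(1,0,0)$ |
| $\gamma$-step | $(0,1,1+\delta_1)$ | $(1,0,\delta_2)$ |
| undirected step | $(m,m,m+\delta)$ | |

Given a generic type $J$, let the $\sigma^i$ be independent Gamma variables with shapes $a^i$ and scale one. Shape zero means $\sigma^i=0$. We drop the index $i$ when a formula concerns a single coordinate. Define
$$b=a+r,\quad \mu=\mathbb Eb,\quad \rho=\mathbb Er,\quad \eta=(1-c)b-\sigma,\quad K=\mathbb E\sigma^{\kappa}.$$
Then $c=\rho/\mu$ and $\mathbb E\eta=0$.

Let $I$ be a nonempty set of coordinates. For vectors in $(0,\infty)^I$, inequalities are componentwise and $u^cy=(u^{c_i}y_i)_{i\in I}$. Put
$$N_n(x)=\#\{v:D_v(n)>x\},\qquad g_y(u)=\mathbb P(\sigma>u^cy),$$
$$\nu(y)=\int_0^\infty g_y(u)\,du=\mathbb E\min_{i\in I}(\sigma^i/y_i)^{\kappa_i}.$$
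Unless stated otherwise, the results hold in both models.

**Theorem 1 (strong law).** There is an event of probability one on which, whenever $k\to\infty$ and $n/k\to\infty$,
$$\frac1kN_n\big((n/k)^cy\big)\to\nu(y)\ \text{ for all }I\text{ and }y,\qquad H^i_{k,n}\to c_i\ \text{ for all }i. \tag{1}$$

The first limit is vague convergence of the joint tail empirical measure. Both conditions on $k$ are necessary for it, because counts and degrees are integers while the marginals of $\nu$ are continuous and strictly decreasing.

The event does not depend on $k$, so $k$ may be chosen from the data. By comparison, the i.i.d. strong law of [8] assumes $k/\log\log n\to\infty$.

**Corollary.** In one coordinate, let $\hat k_n$ minimize
$$\mathcal D_{k,n}=\sup_{y\ge1}\big|k^{-1}N_n(yX_{k,n})-y^{-1/H_{k,n}}\big|$$
over all $k$ with $X_{k,n}\ge1$ and $H_{k,n}>0$. This is the minimum-distance rule of [7, 9]. Then $H_{\hat k_n,n}\to c$ almost surely.

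To describe fluctuations, let $\Pi^i$ be independent unit-rate Poisson processes and set
$$\bar F(x)=\int_0^1\mathbb P\Big(e^i+\Pi^i\big(\sigma^i(u^{-c_i}-1)\big)>x_i\text{ for all }i\in I\Big)du .$$
This is the tail of the known limiting degree law [5, 6, 12], normalized per step. Put $g_{y,i}=-y_i\,\partial g_y/\partial y_i$ and
$$\Phi_y(u;J,\sigma)=\mathbf 1\{\sigma>u^cy\}-g_y(u)+\sum_{i\in I}\left[\frac{\eta^i}{\mu_iu}\int_0^ug_{y,i}(w)\,dw-\frac{c_i(b^i-\mu_i)}{\mu_i}\int_u^\infty g_{y,i}(w)\frac{dw}w\right].$$
In Theorems 2–4, $k$ is an arbitrary deterministic intermediate sequence.

**Theorem 2 (joint tail counts).** Let
$$\mathbb W_n(y)=k^{-1/2}\big\{N_n((n/k)^cy)-n\bar F((n/k)^cy)\big\}.$$
The graph process can be coupled with i.i.d. copies $(J_v,\sigma_v)$ of $(J,\sigma)$ so that, whenever $y_n\to y\in(0,\infty)^I$,
$$\mathbb E\Big|\mathbb W_n(y_n)-k^{-1/2}\sum_{v\ge1}\Phi_y(v/k;J_v,\sigma_v)\Big|\to0. \tag{2}$$
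Jointly over all $I$, the finite-dimensional distributions of $\mathbb W_n$ converge to those of a centred Gaussian field with covariance $\int_0^\infty\mathbb E[\Phi_y(u)\Phi_{y'}(u)]\,du$.

For $z=\frac12+\mathrm i\xi$, define in each coordinate
$$\zeta=\sigma^\kappa/K,\qquad \varphi(z)=\mathbb E\zeta^z,\qquad Y(z)=\zeta^z-\varphi(z)\Big(\frac b\mu-\frac z{\bar z}\,\frac\eta\rho\Big),$$
and set
$$\Sigma_{ij}=\frac{c_ic_j}{2\pi}\int_{\mathbb R}\frac{\mathbb E\big[Y_i(z)\overline{Y_j(z)}\big]}{|z|^2}\,d\xi. \tag{3}$$
Following [14], define the bias constant and the tie fraction by
$$B=\frac{\delta+\kappa+1/2}{\kappa+1},\qquad \theta_n=\frac{k-N_n(X)}{N_n(X-1)-N_n(X)}\in[0,1).$$

**Theorem 3 (Hill estimators).**

(a) There are random vectors $(Z_n^i)_i\Rightarrow N(0,\Sigma)$ such that
$$H^i_{k,n}-c_i=\frac{Z^i_n}{\sqrt k}+\frac{B_i-\theta_n^i+o_P(1)}{X^i}.$$
If $k=o(n^{2c_i/(1+2c_i)})$ for each $i\in I$, then
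$$\big(\sqrt k\,(H^i_{k,n}-c_i)\big)_{i\in I}\Rightarrow N\big(0,(\Sigma_{ij})_{i,j\in I}\big).$$

(b) The matrix $\Sigma$ is positive definite, and $\Sigma_{ii}<c_i^2$ for all parameter values.

(c) In the directed model the range in (a) is sharp. If $k=\lfloor\lambda n^{2c_i/(1+2c_i)}\rfloor$ with $\lambda>0$, then $\sqrt k(H^i_{k,n}-c_i)$ does not converge to a centred law.

The next estimator removes the upper restriction on $k$. In each coordinate, for integers $l\ge1$, put
$$A(l)=\sum_{j>l}\frac{N_n(j)}j,\qquad T(l)=\sum_{v:\,D_v(n)>l}\frac1{D_v(n)},$$
and define
$$\hat c_{k,n}=\frac{A(2X)\,T(X)-A(X)\,T(2X)}{N_n(2X)\,T(X)-N_n(X)\,T(2X)},$$
with the value $0$ if this is undefined. It uses only the $k+1$ largest degrees and no model parameter.

**Theorem 4 (no bias at any intermediate rank).** For every intermediate sequence,
$$\big(\sqrt k(\hat c^{\,i}_{k,n}-c_i)\big)_i\Rightarrow N(0,\Sigma'),$$
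where $\Sigma'$ is given by (3) with $Y_i$ replaced by $(2^{1+\kappa_i\bar z}-1)Y_i$.

Thus every diverging rate $o(\sqrt n)$ is attained with a centred normal limit.

To my knowledge, all four theorems are new for the directed model, even when $\beta=0$. For the undirected model, Theorem 1, its corollary and Theorem 4 go beyond [13, 14], while (3) reproduces the variance found in [13].

## 3. A representation by independent variables

Merge the initial vertices into one vertex labelled $0$, whose weight and degree are their totals. Let $S_t=S_0+b_1+\dots+b_t$ be the total weight after step $t$. In both models $S_0>0$ and
$$t\le S_t-a_t\le S_t\le Ct\qquad(t\ge1).$$
Constants $C$ may depend on the model. We write $O_*(s)$ for a random variable whose $L^q$ norm is at most $C_qs$ for every finite $q$.

The beta representation in the next lemma is that of Berger, Borgs, Chayes and Saberi [2], in the form with general arrival times used in [4]. We add a coupling with Gamma variables.

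**Lemma 1.** The process can be constructed together with i.i.d. copies $(J_t,\sigma_t)$ of $(J,\sigma)$, generating a $\sigma$-field $\mathcal E$, with the following properties. In each coordinate there are variables $\tau_t$, functions of $J_1,\dots,J_t$ and $\sigma_t$, such that
$$\frac{\sigma_t}{S_t}\le\tau_t\le\frac{\sigma_t}{S_t-a_t-1/2}. \tag{4}$$
Given the types, $\psi_t=1-e^{-\tau_t}$ has law $\mathrm{Beta}(a_t,S_t-a_t)$, with $\psi_t=0$ if $a_t=0$. Put $\psi_0=1$. Given $\mathcal E$, all draws in all coordinates are independent, and a draw at step $t$ selects $v<t$ with probability $\psi_v\prod_{v<j<t}(1-\psi_j)$.

*Proof.* Given the types, the coordinates evolve independently, so consider one of them. Take independent beta variables and generate draws as stated.

A draw made after step $j$ contributes the likelihood factor $\psi_j$ if it selects $j$, and $1-\psi_j$ if it selects a smaller label. If the current weights are $w_0,w_1,\dots$, the $\psi_j$ are therefore conditionally independent with laws $\mathrm{Beta}(w_j,w_0+\dots+w_{j-1})$. The probability that the next draw selects $v$ telescopes to $w_v/\sum_jw_j$, as the model requires.

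For $a>0$ and $\psi\sim\mathrm{Beta}(a,S-a)$, the density of $-\log(1-\psi)$ is proportional to $s^{a-1}e^{-V(s)}$, where
$$V'(s)=S-a+(a-1)\Big(\frac1s-\frac1{e^s-1}\Big).$$
The last bracket lies in $(0,\frac12)$, so $S-a-\frac12\le V'\le S$. By monotonicity of likelihood ratios, this law lies stochastically between the laws of $\sigma/S$ and $\sigma/(S-a-\frac12)$. The quantile coupling with $\sigma$ gives (4). ∎

It follows from (4) that
$$S_v\psi_v\le C\sigma_v,\qquad \big|\log(S_v\psi_v/\sigma_v)\big|\le C(1+\sigma_v)/v\quad\text{if }a_v>0. \tag{5}$$
For $1\le v\le n$ define
$$L_t=\sum_{j=1}^t\tau_j,\qquad Q_n=\sum_{t=0}^{n-1}r_{t+1}e^{-L_t},\qquad \Lambda_v=\frac{e^{L_v}(Q_n-Q_v)}{S_v},\qquad \Lambda_v^0=(n/v)^c-1 .$$
Given $\mathcal E$, the variable $D_v(n)-e_v$ is a sum of independent Bernoulli variables. Each has mean at most $\psi_v$, and the sum has mean
$$\lambda_v=S_v\psi_v\Lambda_v .$$
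For vertex $0$ the corresponding mean is $\lambda_0=Q_n\le r_1+S_1\Lambda_1$. Note that $\Lambda_v$ depends only on the types and on $(\sigma_j)_{j>v}$.

**Lemma 2.** Put
$$M_v=\sum_{j>v}\frac{\eta_j}{\mu j},\qquad U_v=\sum_{j\le v}\frac{b_j-\mu}{\mu v},\qquad \Delta_v=M_v-cU_v .$$

(a) We have $\Delta_v=O_*(v^{-1/2})$ and, uniformly for $1\le v\le n$,
$$(v/n)^c(\Lambda_v-\Lambda_v^0)=\Delta_v+O_*\big(v^{-1}+v^{-1/2}(v/n)^{c/2}\big).$$

(b) Almost surely, $\sup_{n\ge v}(v/n)^c|\Lambda_v-\Lambda_v^0|$ is finite for every $v$ and tends to zero as $v\to\infty$.

*Proof.* By (4),
$$\tau_j':=\tau_j-(1-c)\log\frac{S_j}{S_{j-1}}=-\frac{\eta_j}{S_{j-1}}+O\Big(\frac{1+\sigma_j}{j^2}\Big). \tag{6}$$

(b) The series $\sum\tau'_j$ converges almost surely, being an $L^2$-bounded martingale plus an absolutely convergent series. Since $S_t/t\to\mu$, we get $e^{-L_t}\sim\ell\, t^{c-1}$ for a random $\ell\in(0,\infty)$. The strong law for $(r_t)$ and summation by parts give $Q_n\sim\ell\mu n^c$. Also $e^{L_v}/S_v\sim v^{-c}/(\ell\mu)$. These two relations prove (b).

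(a) We use Burkholder's inequality in the form $\|\sum X_j\|_q\le C_q(\sum\|X_j\|_q^2)^{1/2}$, for martingale differences and $q\ge2$. It gives $M_v,U_v=O_*(v^{-1/2})$, and hence
$$\log\frac{S_v}{\mu v}=U_v+O_*(v^{-1}),\qquad \frac{\mu v}{S_v}=1-U_v+O_*(v^{-1}).$$
The martingale differences $\eta_j\big(1/S_{j-1}-1/(\mu j)\big)$ are $O_*(j^{-3/2})$. Summing (6) therefore gives, for $t\ge v$,
$$L_{v,t}:=L_t-L_v-(1-c)\log(t/v)=M_t-M_v+(1-c)(U_t-U_v)+O_*(v^{-1}).$$

We have $-\tau_j'\le C/j$. By (6), the conditional mean and second moment of $\tau'_j$ given $(J_s,\sigma_s)_{s<j}$ are $O(j^{-2})$. Thus the conditional mean of $e^{-q\tau'_j}$ is at most $1+C_qj^{-2}$. Since $S_t\asymp t$, this yields $e^{-L_{v,t}}=O_*(1)$.

The inequality $|e^{-s}-1+s|\le s^2(1+e^{-s})$ now gives
$$\frac{\mu v}{S_v}e^{-L_{v,t}}=1+\Delta_v+O_*(v^{-1}+t^{-1/2}).$$
Consequently
$$(v/n)^c\Lambda_v=n^{-c}\sum_{t=v}^{n-1}\frac{r_{t+1}}\mu\,t^{c-1}\big\{1+\Delta_v+O_*(v^{-1}+t^{-1/2})\big\}.$$
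Because $t^{-1/2}\le v^{-1/2}(v/t)^{c/2}$, both $n^{-c}\sum t^{c-3/2}$ and $n^{-c}(\sum t^{2c-2})^{1/2}$ are at most $Cv^{-1/2}(v/n)^{c/2}$. In particular, since $\mathbb Er/\mu=c$,
$$n^{-c}\sum_{t=v}^{n-1}\frac{r_{t+1}}\mu t^{c-1}=1-(v/n)^c+O_*\big(v^{-1}+v^{-1/2}(v/n)^{c/2}\big).$$
Substituting these bounds proves (a). ∎

A Poisson variable, or a sum of independent Bernoulli variables, with mean $\lambda$ has $q$-th moment at most $C_q(1+\lambda)^q$. Hence
$$\Lambda_v,\ \lambda_v,\ D_v(n)=O_*\big((n/v)^c\big),\qquad D_0(n)=O_*(n^c). \tag{7}$$

In the estimates through the end of Section 5, $k\ge2$ may be real, $n/k$ exceeds a large constant, and $x=(n/k)^cy$ with $y$ in a fixed compact subset of $(0,\infty)^I$. Put
$$\omega_v=\min\{1,(k/v)^2\},\qquad \epsilon_0=\tfrac16\min_ic_i,$$
$$N'=\sum_{v=1}^n\mathbf 1\{D_v(n)>x\},\qquad \pi_v=\mathbb P(D_v(n)>x\mid\mathcal E).$$
The difference $N_n(x)-N'$ is at most the number of initial vertices.

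**Lemma 3.** $\mathbb E\big(N'-\sum_{v=1}^n\pi_v\big)^2\le Ck(k/n)^{\epsilon_0}$.

*Proof.* Occupation counts of independent categorical draws are negatively associated [11]. Given $\mathcal E$, the events $\{D^i_u>x_i\}$ and $\{D^i_v>x_i\}$ are therefore nonpositively correlated for $u\ne v$. The coordinates are conditionally independent, so the same holds for $\{D_u>x\}$ and $\{D_v>x\}$.

A conditional variance is at most the conditional mean square distance to any $\mathcal E$-measurable variable. The left side in the lemma is thus at most
$$\sum_{i\in I}\sum_{v=1}^n\mathbb P\big(\mathbf 1\{D^i_v>x_i\}\ne\mathbf 1\{\lambda^i_v>x_i\}\big).$$
Fix $i$. By (7), each term is at most $C\omega_v^2$. We show that it is also at most $Cx^{-1/3}$.

On $\{|\lambda_v-x|>x^{2/3}\}$, Chebyshev's inequality bounds the conditional probability by $(C+\lambda_v)/(\lambda_v-x)^2\le Cx^{-1/3}$.

For the complementary event, condition on the types and $\Lambda_v$. Either $\lambda_v=0$, or $\log\lambda_v$ is a translate of $\log\psi_v$. With $a=a_v$ and $s=S_v-a_v\ge1$, the density of $\log\psi_v$ at $\log u$ is
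$$\frac{\Gamma(a+s)}{\Gamma(a)\Gamma(s)}\,u^a(1-u)^{s-1}\le C(su)^ae^{-su}\le C .$$
Hence $\mathbb P(|\lambda_v-x|\le x^{2/3})\le Cx^{-1/3}$.

The geometric mean of the two bounds is $Cx^{-1/6}\omega_v$, and $\sum_v\omega_v\le Ck$. ∎

## 4. Proof of Theorem 1 and its corollary

By monotonicity and the continuity of $\nu$, it suffices to treat rational $y$. In this section $C'$ denotes an almost surely finite random constant.

**Step 1: the conditional mean.** Almost surely $\sigma_v=O(\log v)$. By (5) and Lemma 2(b),
$$\lambda_v\le C'\sigma_v(n/v)^c\qquad(1\le v\le n). \tag{8}$$
They also give, for fixed $R$, that $\lambda_v=(1+o(1))\sigma_v(n/v)^c$ uniformly for $k/R<v\le Rk$, as $k\to\infty$ and $n/k\to\infty$. For each $\epsilon>0$, conditional Chebyshev bounds then give, uniformly on this range,
$$\mathbf 1\{\sigma_v>(1+\epsilon)(v/k)^cy\}-o(1)\le\pi_v\le\mathbf 1\{\sigma_v>(1-\epsilon)(v/k)^cy\}+o(1).$$

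Partition $[1/R,R]$ into finitely many short intervals with rational endpoints. On each, bound the indicators by replacing $v/k$ with an endpoint, and apply the strong law of large numbers. Refining the partition and letting $\epsilon\downarrow0$ gives, almost surely,
$$\frac1k\sum_{k/R<v\le Rk}\pi_v\to\int_{1/R}^Rg_y(u)\,du .$$

The labels $v\le k/R$ contribute at most $1/R$. For $v>Rk$, use (8) and Markov's inequality in one coordinate to get $\pi_v\le C'(1+\sigma_v)^{2\kappa}(k/v)^2$. By the strong law and summation by parts, these labels contribute at most $C'/R$. Hence $k^{-1}\sum_v\pi_v\to\nu(y)$ almost surely.

**Step 2: the counts.** Fix a rational $h>1$ and consider the pairs $(n,k)=(\lfloor h^l\rfloor,h^j)$ with $k$ and $n/k$ large. By Lemma 3,
$$\mathbb P\Big(\Big|N'-\sum_v\pi_v\Big|>\epsilon k\Big)\le C\epsilon^{-2}h^{-j}h^{-\epsilon_0(l-j)} .$$
This is summable over all pairs $l\ge j\ge0$. The Borel–Cantelli lemma gives the first limit in (1) along the whole grid.

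For general $(n,k)$, choose consecutive grid values $n_-\le n\le n_+$. Let $k_-$ be the largest grid value at most $kn_-/n$, and $k_+$ the smallest grid value at least $kn_+/n$. Degrees increase with time, so
$$N_{n_-}\big((n_-/k_-)^cy\big)\le N_n\big((n/k)^cy\big)\le N_{n_+}\big((n_+/k_+)^cy\big).$$
Eventually $k_+/k_-\le h^4$. Letting $h\downarrow1$ proves the first limit in (1), for real $k$ as well as integer $k$.

**Step 3: the Hill estimator.** Fix one coordinate. By (8) and $Q_n=O(n^c)$, we have $\max_{0\le v\le n}\lambda_v\le C'n^c$. Moreover $\mathbb E[\exp(D_v(n)-e_v)\mid\mathcal E]\le \exp(2\lambda_v)$, where $e_0$ is the initial total degree. So the probability that $D_v(n)-e_v>2\lambda_v+3\log n$ for some $v\le n$ is at most $(n+1)n^{-3}$. Therefore
$$\max_vD_v(n)\le C'n^c. \tag{9}$$

Step 2 with $y=1$ says that for each $\epsilon\in(0,1)$ there is a random $R$ such that
$$\Big|\frac{N_n(x)}{Knx^{-\kappa}}-1\Big|\le\epsilon\qquad\text{whenever }R\le x\le(n/R)^c .$$
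In particular $X_{k,n}\sim(Kn/k)^c$. The identity
$$kH_{k,n}=\int_X^\infty N_n(x)\frac{dx}x \tag{10}$$
holds even with ties. The part of the integral below $(n/R)^c$ lies between $(1-\epsilon)(c+o(1))k$ and $(1+\epsilon)(c+o(1))k$. By (9), the rest is at most $2KR\log_+(C'R^c)$, which does not depend on $n$ or $k$. Thus $H_{k,n}\to c$. ∎

**Proof of the corollary.** Theorem 1 and monotonicity in $y$ give $\mathcal D_{\lfloor\sqrt n\rfloor,n}\to0$. Hence $\mathcal D_{\hat k_n,n}\to0$ almost surely.

The empirical function in $\mathcal D_{k,n}$ has a jump of size at least $1/k$, so $\mathcal D_{k,n}\ge1/(2k)$. Thus $\hat k_n\to\infty$. (Compare the i.i.d. argument in [3].)

The degrees sum to at most $Cn$, so both $X_{k,n}$ and $H_{k,n}$ are at most $s:=Cn/k$. The empirical function is constant on $[1,1+1/X_{k,n})$. Hence $2\mathcal D_{k,n}\ge1-(1+1/s)^{-1/s}$, which forces $n/\hat k_n\to\infty$. Theorem 1 now applies. ∎

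## 5. Proof of Theorem 2

Take $x=(n/k)^cy_n$. We use dominated convergence for sums $k^{-1}\sum_v$ by writing $v=\lceil uk\rceil$. Quantities defined only for $v\le n$ are set to zero for $v>n$.

Given the type of $v$, let $\Xi^i$ be an independent Gamma variable of shape $\lfloor x_i\rfloor+1-e^i_v$. Then $e^i_v+\Pi^i(\lambda)>x_i$ has the same conditional probability as $\Xi^i\le\lambda$. Define
$$f_v=\prod_{i\in I}\mathbb P(\Xi^i\le\sigma^i_v\Lambda^i_v\mid\mathcal E),\qquad h_v(\Lambda)=\prod_{i\in I}\mathbb P(\Xi^i\le\sigma^i_v\Lambda^i\mid J_v),$$
where $\Lambda$ in the second formula is a deterministic argument.

**Step 1: Poisson approximation.** We claim that
$$\sum_v\mathbb E|\pi_v-f_v|\le Ck^{1/3}. \tag{11}$$

Compare the factors one coordinate at a time. By [1], the total variation distance between a sum of independent Bernoulli$(p_j)$ variables and the Poisson law with the same mean is at most $\sum p_j^2/\sum p_j$. Here this is at most $\psi_v$, and $\mathbb E\psi_v\le C/v$.

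Replacing the Poisson mean $\lambda_v$ by $\sigma_v\Lambda_v$ changes nothing if $a_v=0$ or $\Lambda_v=0$. Otherwise the error is at most the probability that $\Xi/\Lambda_v$ lies between $\sigma_v$ and $S_v\psi_v$. Given the types, $\log\sigma_v$ has a bounded density and is independent of $\Xi/\Lambda_v$. By (5), this probability is at most $\mathbb P(\sigma_v>v^{1/4})+Cv^{-3/4}\le Cv^{-3/4}$.

On the other hand, (7) gives $\mathbb E\pi_v+\mathbb Ef_v\le C(k/v)^4$. Splitting the sum at $v=k^{4/3}$ proves (11).

**Step 2: decomposition.** Write
$$\sum_vf_v=\sum_v\mathbb Eh_v(\Lambda^0_v)+\mathrm{I}+\mathrm{II}+\mathrm{III},$$
where
$$\mathrm I=\sum_v\{f_v-h_v(\Lambda_v)\},\qquad \mathrm{II}=\sum_v\{h_v(\Lambda_v^0)-\mathbb Eh_v(\Lambda^0_v)\},$$
$$\mathrm{III}=\sum_v\{h_v(\Lambda_v)-h_v(\Lambda^0_v)\}.$$
The first sum equals $n\bar F(x)+O(1)$, because the integrand defining $\bar F$ is monotone in $u$ and bounded by one.

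**Step 3: the terms I and II.** Let $\mathcal G_v$ be generated by all the types and by $(\sigma_j)_{j\ge v}$. Then $f_v$ is $\mathcal G_v$-measurable and $\mathbb E[f_v\mid\mathcal G_{v+1}]=h_v(\Lambda_v)$. So I is a sum of reverse martingale differences, while II is a sum of independent centred variables. Both have second moment at most $C\sum\omega_v\le Ck$.

Put $\chi_v=\mathbf 1\{\sigma_v>(v/k)^cy\}$. Suppose $v/k\to u\in(0,\infty)$. Then $\Xi^i/x_i\to1$ in probability. By Lemma 2, both $\Lambda^i_v/x_i$ and $\Lambda_v^{0,i}/x_i$ tend in probability to $u^{-c_i}/y_i$. Since $\sigma^i$ has no positive atom,
$$\mathbb E(f_v-\chi_v)^2\to0,\qquad \mathbb E\big(h_v(\Lambda_v^0)-\mathbb E[\chi_v\mid J_v]\big)^2\to0 .$$
Both expressions are at most $C\omega_v$ for all $v$. Also $\mathbb E[\chi_v\mid\mathcal G_{v+1}]=\mathbb E[\chi_v\mid J_v]$. Orthogonality and dominated convergence give
$$\mathrm I+\mathrm{II}=\sum_{v\ge1}\{\chi_v-g_y(v/k)\}+o_{L^2}(\sqrt k). \tag{12}$$

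**Step 4: Taylor expansion of III.** A single factor of $h_v$ is $h(\Lambda)=\mathbb EG(\Xi/\Lambda)$, where $G$ is a Gamma survival function or is identically zero. For $l=0,1,2$ we have $|(s\partial_s)^lG(s)|\le C\min(1,s^{-2\kappa})$. Also $\mathbb E\,\Xi^{-2\kappa}\le Cx^{-2\kappa}$ for large $x$. Hence
$$|\Lambda^lh^{(l)}(\Lambda)|\le C\min\{1,(\Lambda/x)^{2\kappa}\}\qquad(l=0,1,2).$$

Put $w=(n/v)^c$, so that $\Lambda^0_v=w-1$. Then $h(\Lambda_v^0)+w|h'(\Lambda_v^0)|\le C\omega_v$. Moreover, whenever $\Lambda_v^0+ws\ge0$,
$$|h(\Lambda^0_v+ws)-h(\Lambda^0_v)-ws\,h'(\Lambda^0_v)|\le C\omega_vs^2(1+|s|)^{2\kappa}.$$
If $w\le x$, this follows from $|h''(\Lambda)|\le C\Lambda^{2\kappa-2}x^{-2\kappa}$. If $w>x$, then $\omega_v\ge1/C$ and $\Lambda_v^0\ge w/2$. In that case use $|h''(\Lambda)|\le C\Lambda^{-2}$ for $s\ge-\frac14$, and boundedness of the left side for $s<-\frac14$.

Set $d^i_v=(n/v)^{c_i}\partial_ih_v(\Lambda^0_v)$. This is a function of $J_v$ bounded by $C\omega_v$. Multiplying the expansions of the factors and applying Lemma 2(a) gives
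$$\mathrm{III}=\sum_{i\in I}\sum_vd^i_v\Delta^i_v+O_*\big(\log k+\sqrt k\,(k/n)^{\epsilon_0}\big). \tag{13}$$
In particular $\mathrm{III}=O_*(\sqrt k)$.

**Step 5: averaging the coefficients.** Fix $i$ and put $\tilde d_v=d_v-\mathbb Ed_v$. Write $\Delta_v=\sum_j\Delta_{v,j}$, where $\Delta_{v,j}=O_*(1/v)$ is a centred function of $(J_j,\sigma_j)$. For $u\ne v$, the expectation $\mathbb E[\tilde d_u\tilde d_v\Delta_{u,j}\Delta_{v,l}]$ vanishes unless $\{j,l\}=\{u,v\}$. Thus
$$\mathbb E\Big(\sum_v\tilde d_v\Delta_v\Big)^2\le C\sum_v\frac{\omega_v^2}v+C\Big(\sum_v\frac{\omega_v}v\Big)^2\le C\log^2k .$$

If $v/k\to u$, then $\Xi^i/\Lambda_v^{0,i}\to u^{c_i}y_i$ in probability. Bounded convergence for $G(s)$ and $sG'(s)$ gives $\mathbb Ed^i_v\to g_{y,i}(u)$. Since $\|\Delta_v\|_2\le Cv^{-1/2}$, dominated convergence lets us replace $d_v^i$ by $g_{y,i}(v/k)$ in (13), with error $o_{L^2}(\sqrt k)$.

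Interchanging sums gives
$$\sum_vg_{y,i}(v/k)\Delta_v=\sum_j\Big[\frac{\eta_j}{\mu j}\sum_{v<j}g_{y,i}(v/k)-\frac{c(b_j-\mu)}\mu\sum_{v\ge j}\frac{g_{y,i}(v/k)}v\Big].$$
When $j/k\to u$, the coefficients of $\eta_j$ and $b_j-\mu$ converge to those in $\Phi_y(u)$. They are bounded by $C\log(1+k/j)$, and $\log(1+1/u)$ is square integrable on $(0,\infty)$. Independence and dominated convergence, combined with Lemma 3 and (11)–(13), prove (2).

Finally, $\|\Phi_y(u)\|_3\le C\log(1+1/u)$, and $u\mapsto\Phi_y(u)$ is continuous in $L^2(\mathbb P)$. The covariances of the sums in (2) therefore converge as Riemann sums, and Lyapunov's theorem gives the Gaussian limit. ∎

The bounds in this proof also show that
$$\mathbb E|N_n(x)-n\bar F(x)|\le C\sqrt k, \tag{14}$$
uniformly under the conventions stated before Lemma 3.

## 6. Proofs of Theorems 3 and 4

We work in one coordinate at a time. All distributional limits hold jointly across coordinates by Theorem 2.

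### 6.1 The marginal law

For a type with $a>0$, the variable $e+\Pi(\sigma(u^{-c}-1))$ is a shifted negative binomial. It has the law, at time $-\log u$, of a birth process started at $e$ with rate $c(j+\delta)$ in state $j$.

For uniform $u$ this time is unit exponential. The probability of exceeding $l\ge e$ is then $\prod_{j=e}^l(j+\delta)/(j+\delta+\kappa)$. Since $\mathbb E[\sigma^\kappa\mid J]=\Gamma(a+\kappa)/\Gamma(a)$, for all large $x$ we obtain
$$\bar F(x)=\tilde F(\lfloor x\rfloor),\qquad \tilde F(x)=K\frac{\Gamma(x+1+\delta)}{\Gamma(x+1+\delta+\kappa)} .$$
In particular, for large integers $l$ there is the exact identity
$$\bar F(l)=c(l+\delta)\{\bar F(l-1)-\bar F(l)\}. \tag{15}$$

Stirling's formula gives $\tilde F'(x)\sim-\kappa\tilde F(x)/x$ and
$$\tilde F(x)=Kx^{-\kappa}\Big\{1-\frac{\kappa(\delta+(\kappa+1)/2)}x+O(x^{-2})\Big\}.$$
Summing $\tilde F(j)\log(1+1/j)$ over $j\ge l$ yields, as in [14],
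$$\int_l^\infty\bar F(x)\frac{dx}x=\bar F(l)\Big\{c+\frac Bl+O(l^{-2})\Big\}. \tag{16}$$

### 6.2 The random threshold

Define $x_*=x_*(n)$ by $n\tilde F(x_*)=k$, so that $x_*\sim(Kn/k)^c$. Put
$$V_n(x)=\frac{N_n(x)-n\bar F(x)}{\sqrt k},\qquad Z_n(x)=\int_x^\infty V_n(s)\frac{ds}s-cV_n(x).$$
We need two facts.

(i) If $x/x_*$ and $x'/x_*$ have the same limit in $(0,\infty)$, then $\mathbb E|V_n(x)-V_n(x')|\to0$. This follows from (2).

(ii) For all $x$ above a fixed constant, $\mathbb E|V_n(x)|\le C(x_*/x)^{\kappa/2}$. If $nx^{-\kappa}\ge2$, apply (14) with $nx^{-\kappa}$ in place of $k$. Otherwise (7) and the formula for $\bar F$ give $\mathbb EN_n(x)+n\bar F(x)\le Cnx^{-\kappa}$, which suffices.

**Lemma 4.** Let $s_n=1+x_*/\sqrt k$, so that $s_n=o(x_*)$. Then $X=x_*+O_P(s_n)$. For $t\in\{1,2\}$ and fixed $R$,
$$\max_{l\in\mathbb Z,\ |l-tx_*|\le Rs_n}|V_n(l)-V_n(tx_*)|\xrightarrow{P}0. \tag{17}$$
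Moreover $Z_n(tX)=Z_n(tx_*)+o_P(1)$.

*Proof.* We have $X\le x$ if and only if $N_n(x)\le k$. At $x=x_*\pm Rs_n$, the value $n\bar F(x)$ differs from $k$, in the appropriate direction, by at least $(R-1)(\kappa+o(1))\sqrt k$. So (ii) gives the first claim.

For (17), cover the window by an integer grid of spacing $\lceil\epsilon x_*/\sqrt k\rceil$, where $0<\epsilon<1$. The grid has $O(R/\epsilon)$ points, and (i) applies at each of them. If the spacing is one, there are no other integers to consider.

If the spacing exceeds one, then $n\bar F$ changes by $O(\epsilon\sqrt k)$ between neighbouring grid points. Monotonicity of $N_n$ and $\bar F$ bounds the interpolation error in $V_n$ by $O(\epsilon)$. Letting $\epsilon\downarrow0$ proves (17).

The last claim follows from the first two and from (ii). ∎

### 6.3 The covariance

By (i) and (ii), the integral in $Z_n(tx_*)$ can be approximated arbitrarily well in $L^1$, for all large $n$, by a finite Riemann sum. Theorem 2 thus gives joint Gaussian limits for $V_n(x_*)$, $Z_n(x_*)$ and $Z_n(2x_*)$.

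Their covariances are inner products of kernels in $L^2(du\otimes\mathbb P)$. The kernel for $V_n(tx_*)$ is $\Phi_{tK^c}$, and the kernel for $Z_n(tx_*)$ is
$$\int_t^\infty\Phi_{sK^c}\frac{ds}s-c\,\Phi_{tK^c}.$$
This integral converges in norm because $\Phi_y(u)=\Phi_1(uy^\kappa)$.

We use the Mellin transform $\mathcal Mf(z)=\int_0^\infty f(u)u^{z-1}du$ on the line $z=\frac12+\mathrm i\xi$, where $1-z=\bar z$. It is an isometry from $L^2(du)$ to $L^2(d\xi/2\pi)$.

For $y=tK^c$, the indicator in $\Phi_y$ is $\mathbf 1\{u<\zeta t^{-\kappa}\}$, with transform $t^{-\kappa z}\zeta^z/z$. Taking expectations and differentiating in $t$ gives
$$\mathcal Mg_y=t^{-\kappa z}\varphi(z)/z,\qquad \mathcal Mg_{y,i}=\kappa\, t^{-\kappa z}\varphi(z).$$
The operators $f\mapsto u^{-1}\int_0^uf$ and $f\mapsto\int_u^\infty f(w)\,dw/w$ multiply the transform by $1/\bar z$ and $1/z$ respectively. Since $\kappa/\mu=1/\rho$, the kernels for $V_n(tx_*)$ and $Z_n(tx_*)$ have transforms
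$$t^{-\kappa z}\frac{Y(z)}z\qquad\text{and}\qquad c\,\frac{\bar z}z\,t^{-\kappa z}\frac{Y(z)}z. \tag{18}$$
Therefore $(Z^i_n(x^i_*))_i\Rightarrow N(0,\Sigma)$, and $V^i_n(x^i_*)$ has limiting variance $\Sigma_{ii}/c_i^2$.

### 6.4 Proof of Theorem 3

**(a)** By (10),
$$k(H_{k,n}-c)=\sqrt k\,Z_n(X)+n\Big\{\int_X^\infty\bar F(x)\frac{dx}x-c\bar F(X)\Big\}-c\,\theta_n\{N_n(X-1)-N_n(X)\}.$$
By (16), the middle term is $(B+o_P(1))k/X$. By (15) and (17),
$$N_n(X-1)-N_n(X)=(\kappa+o_P(1))k/X+o_P(\sqrt k). \tag{19}$$
This proves the expansion, with $Z_n=Z_n(x_*)+o_P(1)$. The condition $k=o(n^{2c/(1+2c)})$ is equivalent to $\sqrt k/x_*\to0$, which gives the central limit theorem.

**(b)** Given $J$, the $Y_i$ are independent. For $\xi\neq0$ and a type with $a^i>0$, the variable $Y_i$ is not conditionally constant, because $\sigma^{\kappa z}$ is not an affine function of $\sigma$. Thus, for every nonzero real vector $(t_i)$,
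$$\mathbb E\Big|\sum_it_iY_i\Big|^2\ge\sum_it_i^2\,\mathbb E\operatorname{Var}(Y_i\mid J)>0 .$$
So $\Sigma$ is positive definite.

Since $\int|z|^{-2}d\xi=2\pi$, the bound $\Sigma_{ii}<c_i^2$ follows if we show that $\mathbb E|Y|^2\le1$, with strict inequality wherever $\varphi(z)\ne0$. Put $\mathsf b=b/\mu$ and $\mathsf r=r/\rho$. Then
$$Y=\zeta^z-\frac{\varphi}{\bar z}\Big\{\mathsf b-z\mathsf r+\frac{z(\sigma-a)}\rho\Big\}.$$
We have $\mathbb E|\zeta^z|^2=1$, $\mathbb E[\zeta^z(\sigma-a)]=\kappa z\varphi$ and $\mathbb E(\sigma-a)^2=\rho(\kappa-1)$. Expanding the square gives
$$\mathbb E|Y|^2=1-2\operatorname{Re}\Big[\frac{\bar\varphi}z\,\mathbb E\big[\zeta^z(\mathsf b-\bar z\mathsf r)\big]\Big]+|\varphi|^2\Big\{\frac{\mathbb E[\mathsf b(\mathsf b-\mathsf r)]}{|z|^2}+\mathbb E\mathsf r^2-\frac1\rho\Big\}. \tag{20}$$

In the undirected model, (20) equals $1-(1+1/m)|\varphi|^2$. Hence
$$\Sigma=c^2\Big\{1-\Big(1+\frac1m\Big)\int_0^\infty\mathbb P(\zeta>u)^2du\Big\},$$
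which is the variance found in [13].

In the directed model it suffices, by symmetry, to treat in-degree. Put $p=\alpha+\gamma$. Here $\mathbb E\mathsf r^2=1/\rho$, and $\mathsf b=(1+\delta)/\mu$ whenever $\zeta>0$. Gamma moments give $\mathbb E[\zeta^zr]=\varphi\,\alpha\delta/(p\delta+\gamma\kappa z)$. So (20) becomes
$$1-\mathbb E|Y|^2=\frac{|\varphi|^2}{|z|^2}\Big\{A_0-\frac{2\alpha\delta}\rho\operatorname{Re}\frac{\bar z^2}{p\delta+\gamma\kappa z}\Big\},\qquad A_0=1+\frac{\beta\delta}{\mu^2}-\frac{\beta\gamma\delta}{\mu\rho}.$$
Since $p\rho=\alpha+\beta\gamma$ and $p\delta<\mu$, we have $A_0>0$ and $A_0\ge\alpha/(p\rho)$. Since $\operatorname{Re}\bar z^2\le\frac14$ and $\operatorname{Re}\bar z^3\le\frac18$,
$$\operatorname{Re}\frac{\bar z^2}{p\delta+\gamma\kappa z}=\frac{\operatorname{Re}(p\delta\bar z^2+\gamma\kappa\bar z^3)}{|p\delta+\gamma\kappa z|^2}\le\frac1{4(p\delta+\gamma\kappa/2)} .$$
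The term subtracted from $A_0$ is therefore at most $\alpha/(2p\rho)\le A_0/2$. This proves (b).

**(c)** Here $\sqrt k/x_*\to\vartheta$ for some $\vartheta\in(0,\infty)$. We have $x_*(n)\to\infty$ and $x_*(n+1)-x_*(n)=O(x_*/k)\to0$. So every $\phi\in[0,1)$ is a subsequential limit of $x_*$ modulo one.

By Lemma 4,
$$k-N_n(X)=\kappa k(X-x_*)/x_*-\sqrt k\,V_n(x_*)+o_P(\sqrt k).$$
Dividing by (19) gives $\theta_n=X-x_*-cV_n(x_*)/\vartheta+o_P(1)$.

Let $(Z,W)$ be the Gaussian limit of $(Z_n(x_*),V_n(x_*))$. By (b), $W$ is nondegenerate. Since $X$ is an integer and $\theta_n\in[0,1)$, along the subsequence for $\phi$ we get
$$\sqrt k(H_{k,n}-c)\Rightarrow Z+\vartheta\big(B-\operatorname{frac}(-\phi-cW/\vartheta)\big).$$
The mean of this limit, averaged over $\phi\in[0,1)$, is
$$\vartheta\Big(B-\frac12\Big)=\vartheta\,\frac{\delta+\kappa/2}{\kappa+1}>0 .$$
Some subsequential limit therefore has positive mean. ∎

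**Example.** Let $\beta=0$, $\alpha=\gamma=\frac12$ and $\delta_1=\delta_2=\delta>0$. Symmetry and $\mathbb EY_i=0$ give $\mathbb E[Y_2\mid J]=-\mathbb E[Y_1\mid J]$. On a $\gamma$-step,
$$\mathbb E[Y_1\mid J]=K^{-z}\frac{\Gamma(\delta+\kappa z)}{\Gamma(1+\delta)}\,\frac z{\bar z}\,(1-\kappa z),$$
which is not identically zero. Hence $\Sigma_{12}<0$. The two Hill estimators are asymptotically negatively correlated, although large in- and out-degrees occur together, in the sense that $\nu(y_1,y_2)>0$.

### 6.5 Proof of Theorem 4

Combining two thresholds to cancel bias is the generalized jackknife idea [10]. Here (15) makes the cancellation exact.

Put $\Psi(l)=A(l)-cN_n(l)-c\delta\,T(l)$. The terms containing $\delta$ cancel in the identity
$$\hat c_{k,n}-c=\frac{\Psi(2X)T(X)-\Psi(X)T(2X)}{N_n(2X)T(X)-N_n(X)T(2X)}. \tag{21}$$
Also
$$T(l)=\sum_{j>l}\frac{N_n(j-1)-N_n(j)}j=\frac{N_n(l)}{l+1}-\sum_{j>l}\frac{N_n(j)}{j(j+1)}. \tag{22}$$

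Thus $\Psi(l)$ is linear in $N_n$. By (15), it vanishes for every large $l$ when $N_n$ is replaced by $n\bar F$. So $\Psi(l)/\sqrt k$ is the same linear expression in $V_n$. Comparing it with
$$Z_n(l)=\sum_{j\ge l}V_n(j)\log(1+1/j)-cV_n(l)$$
gives
$$\Big|\frac{\Psi(l)}{\sqrt k}-Z_n(l)\Big|\le C\Big\{\frac{|V_n(l)|}l+\sum_{j>l}\frac{|V_n(j)|}{j^2}\Big\}.$$

At $l=tX$ with $t\in\{1,2\}$, the right side is $O_P(1/x_*)$ by (ii) and Lemma 4. Therefore $\Psi(tX)/\sqrt k=Z_n(tx_*)+o_P(1)$. The same bounds and (22) give
$$\frac{N_n(tX)}k\xrightarrow{P}t^{-\kappa},\qquad \frac{x_*T(tX)}k\xrightarrow{P}\frac\kappa{\kappa+1}t^{-\kappa-1}.$$
In particular, the denominator in (21) is nonzero with probability tending to one, and
$$\sqrt k(\hat c_{k,n}-c)=2^{\kappa+1}Z_n(2x_*)-Z_n(x_*)+o_P(1).$$
By (18), this combination multiplies the transformed kernel of $Z_n(x_*)$ by $2^{\kappa+1-\kappa z}-1=2^{1+\kappa\bar z}-1$. This gives the covariance $\Sigma'$. ∎
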